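# Sharp failure rates for random-walk crossings of percolation clusters and Poisson–Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray and Yu proved a Russo–Seymour–Welsh estimate for simple random walk on the planar supercritical percolation cluster and on the Poisson–Delaunay triangulation. At scale $n$ it fails with probability at most $\exp(-cn^\alpha)$, for some $\alpha\in(0,1]$. We determine the true order of the failure probability. It is $\exp(-\Theta(n))$ for percolation and $\exp(-\Theta(n^{4/3}(\log n)^{1/3}))$ for the Delaunay triangulation. This holds for every crossing constant below the Brownian one, and that threshold is sharp. For percolation we also find the exact exponential rate as the crossing constant tends to zero.

## 1. Results

Write $\Lambda_{a,b}=[-a,a]\times[-b,b]$ and $\Lambda_a=\Lambda_{a,a}$, and let $B(z,r)$ denote a Euclidean disc. We consider two random plane graphs $G$.

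* **(P)** The open subgraph of bond percolation on $\mathbb Z^2$, with $p\in(1/2,1)$.
* **(D)** The Delaunay triangulation of a Poisson process $\Pi$ of intensity one.

Let $V_\infty$ be the vertex set of the infinite component. Put $R_n=\Lambda_{3n,n}$ and $B_n^\pm=(\pm2n,0)+\Lambda_{n/2}$. Let $h_n(x)$ be the probability that simple random walk on $G$ from $x$ enters $B_n^+$ before leaving $R_n$. Set
$$q_n=\min\{h_n(x):x\in V_\infty\cap B_n^-\},\qquad \min\emptyset=1 .$$
In the terminology of [RY], $R_n$ is *$q$-crossable* if $q_n\ge q$. Let $q_*\in(0,1)$ be the minimum, over starting points in $B_1^-$, of the probability that Brownian motion enters $B_1^+$ before leaving $R_1$.

### Previous results

Ray and Yu [RY, Theorems 3.1 and 4.1], building on Barlow [B], proved in both models that
$$\mathbb P(q_n<q)\le e^{-cn^\alpha}\quad\text{for some } q,c>0 \text{ and some }\alpha\in(0,1].$$
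Quenched invariance principles are known for (P) [BB, MP] and for (D) [R], and [GMS] gives a general planar theorem. These give no rate.

For (P), Armstrong and Dario [AD] and Dario and Gu [DG] proved quantitative homogenization in all dimensions, with algebraically small errors. Their estimates hold above a random scale with tail $C\exp(-cn^s)$, where $s>0$ is unspecified. Armstrong and Dario point out that their $s$ is not optimal. I know of no sharper bound on $\mathbb P(q_n<q)$ in either model.

### New results

Define
$$s_n=n\ \text{ in (P)},\qquad s_n=n^{4/3}(\log n)^{1/3}\ \text{ in (D)}.$$

**Theorem 1.** In both models, for every $q\in(0,q_*)$ there are $c,C>0$ such that for all large $n$,
$$e^{-Cs_n}\le \mathbb P(R_n\text{ is not $q$-crossable})\le e^{-cs_n}.$$
For every $q>q_*$ there is $c>0$ such that $\mathbb P(R_n\text{ is $q$-crossable})\le e^{-cs_n}$ for all large $n$.

Say that events hold *with overwhelming probability* (w.o.p.) if, for some $c>0$, their probability is at least $1-e^{-cs_n}$ for all large $n$. The upper bounds follow from a result on general Dirichlet problems. It concerns a fixed error, unlike [AD], but its speed is optimal.

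**Theorem 2.** Let $U$ be a bounded Lipschitz domain, let $\Omega$ be a Borel set with $U\subset\Omega\subset\overline U$, and let $f\in C_c(\mathbb R^2)$. Let $u$ be the continuous function that is harmonic in $U$ and equals $f$ elsewhere. For $x\in V_\infty$ let $u_n(x)=E_xf(X_T/n)$, where $T\ge0$ is the first time the walk $X$ is outside $n\Omega$. Then for every $\varepsilon>0$, w.o.p.,
$$\sup_{x\in V_\infty}|u_n(x)-u(x/n)|\le\varepsilon\qquad\text{and}\qquad\sup_{z\in\overline U}\operatorname{dist}(z,V_\infty/n)\le\varepsilon .$$

In (P), a dual edge is open when it crosses a closed edge. The inverse correlation length of the dual model is
$$\tau(p)=-\lim_{k\to\infty}k^{-1}\log\mathbb P_p\big(w\text{ is joined to }w+(0,k)\text{ by a dual-open path}\big),$$
where $w$ is any dual vertex.

**Theorem 3.** In (P), for every $\varepsilon>0$ there is $q>0$ such that for all large $n$,
$$e^{-(\tau(p)+\varepsilon)n}\le\mathbb P(q_n=0)\le\mathbb P(q_n<q)\le e^{-(\tau(p)-\varepsilon)n}.$$

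Theorem 1 also improves the scale above which crossing holds uniformly, which is the input for the spanning-tree results of [RY]. Fix $q<q_*$ and a large constant $A$. By a union bound and Borel–Cantelli, almost surely for large $N$, all rectangles $z+R_n$ with $z\in\mathbb Z^2\cap\Lambda_N$ are $q$-crossable as soon as
$$n\ge A\log N\ \text{ in (P)},\qquad n\ge A(\log N)^{3/4}(\log\log N)^{-1/4}\ \text{ in (D)}.$$
These replace the scale $(\log N)^{1/\alpha}$ of [RY, Lemma 5.3].

### Method

The Delaunay speed comes from the following obstruction. Place about $n/\ell$ rows of about $n/\ell$ points in a strip of width $\ell$, with the rows at distance $\ell$. This creates a channel that carries the walk out of $R_n$. It costs $n\ell+(n/\ell)^2\log n$ in the exponent, and the cost is of smallest order at
$$\ell=\ell_n:=(n\log n)^{1/3}.$$
We keep this value of $\ell$ throughout. For the upper bound we collapse the faces larger than $\ell$. We control the remaining edges through the probability that many points are in convex position.

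Several ingredients are classical:

* the Lebesgue–Courant length–area argument (see [GJN, §7] for a discrete version);
* the decomposition of stationary fields and the Murat–Tartar method of oscillating test functions [JKO];
* Moser's logarithmic test function [M], and sprinkling [ACCFR].

Controlling the energies of both a plane graph and its dual is also the approach of [GMS].

## 2. Geometric estimates

In (P), the faces of $G$ correspond to dual clusters, and the area $|F|$ of a face is its number of dual vertices. Put $\rho(F)=2|F|$, and let $z_F$ be the lexicographically first dual vertex of $F$. In (D), let $\rho(F)$ be the circumdiameter of the triangle $F$ and $z_F$ its centroid. In both cases $z_F\in F$ and $\operatorname{diam}F\le\rho(F)$.

For an edge $e$, let $m_e$ be its midpoint and $\rho(e)$ the maximum of $\rho$ over its incident faces. Put $E_n=\{e:m_e\in\Lambda_n\}$. An edge or face is *long* if $\rho\ge\ell$, and *short* otherwise. Let $I_n\subset\mathbb R$ be the union of both coordinate projections of the squares $z_F+\Lambda_{2\rho(F)}$, over all long faces whose closure meets $\Lambda_n$.

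A measurable function of the configuration and of an edge, vertex or face is *stationary* if it is invariant under their simultaneous translation by $\mathbb Z^2$. For a stationary edge function $a$, put
$$\mathbb M[a]=\mathbb E\sum_{e:\,m_e\in[0,1)^2}a(e).$$
Call $a$ *local* if it is bounded, vanishes on $\{\rho>K\}$ for some $K$, and depends only on the configuration within a bounded distance of $e$. Note that the edges with $\rho\le K$, together with their faces, can be recognized from the configuration within a bounded distance.

**Proposition 4.** We have $\mathbb M[1+\rho^2]<\infty$. Moreover, the following hold for every $\varepsilon>0$.

(a) W.o.p., $|I_n|\le\varepsilon n$, and every finite component of $G$ meeting $\Lambda_n$ has diameter at most $\varepsilon n$.

(b) There is $K$ such that w.o.p. $\displaystyle\sum_{e\in E_n,\ K\le\rho(e)<\ell}\rho(e)^2\le\varepsilon n^2$.

(c) If $a$ is local and $\varphi\in C(\Lambda_1)$, then w.o.p.
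$$\Big|n^{-2}\sum_{e\in E_n}a(e)\varphi(m_e/n)-\mathbb M[a]\int_{\Lambda_1}\varphi\Big|\le\varepsilon .$$

*Proof of (c).* Group the edges by the unit cell containing $m_e$. The contributions of the cells have a finite range of dependence. They also have uniformly bounded exponential moments. Indeed, by planarity, the number of edges with $\rho\le K$ in a cell is at most three times the number of vertices within distance $K$ of it. Split the cells into finitely many independent families and apply Bernstein's inequality. The failure probability is at most $e^{-cn^2}$. ∎

### 2.1 The remaining claims for percolation

The dual model is subcritical. Hence a given dual cluster has at least $k$ vertices with probability at most $Ce^{-2\kappa k}$, for some $\kappa>0$ [G, Theorem 6.75]. This gives $\mathbb M[1+\rho^2]<\infty$. It also gives the claim on finite components, since a finite component of diameter at least $\varepsilon n$ is surrounded by a dual-open circuit of at least that length.

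Let $0\le w(k)\le\kappa k$. Summing over faces whose closure meets $\Lambda_n$, we claim that
$$\mathbb E\exp\sum_Fw(|F|)\le\exp\Big(Cn^2\sum_kw(k)e^{-\kappa k}\Big).\tag{1}$$
Expand $\prod_F(1+(e^{w(|F|)}-1))$, and represent each face by one of its dual vertices in $\Lambda_{n+1}$. By the BK inequality, given dual vertices lie in distinct clusters of sizes $k_1,\dots,k_j$ with probability at most $\prod_iCe^{-2\kappa k_i}$. Since $e^{w(k)}-1\le w(k)e^{\kappa k}$, this proves (1).

For (a), take $w(k)=\kappa k\mathbf 1_{2k\ge\ell}$. The right side of (1) tends to $1$, and $|I_n|\le16\sum_{F\text{ long}}|F|$. Markov's inequality gives the claim.

For (b), take $w(k)=\kappa\ell^{-2}k^3\mathbf 1_{K\le2k<\ell}$. A face has at most $4|F|$ edges, so the sum in (b) is at most $16\sum_{K\le2|F|<\ell}|F|^3$. It therefore exceeds $\varepsilon n^2$ with probability at most
$$\exp\Big[-\frac{\kappa n^2}{\ell^2}\Big(\frac\varepsilon{16}-C\sum_{k\ge K/2}k^3e^{-\kappa k}\Big)\Big].$$
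Choose $K$ large and use $n^2/\ell^2\ge n$. ∎

### 2.2 The remaining claims for the Delaunay triangulation

In this model $s_n=n\ell=n^2\ell^{-2}\log n$.

*Proof of (a).* There are no finite components. Let $t=2^j\ell$ with $j\ge0$. Suppose a triangle meeting $\Lambda_n$ has $t\le\rho(F)<2t$. Then the square of the grid $(t/4)\mathbb Z^2$ containing its circumcentre is empty and meets $\Lambda_{n+t}$.

Let $Z_t$ count the empty squares of this grid that meet $\Lambda_{n+t}$. Then $|I_n|\le C\sum_ttZ_t$. For large $n$ and every real $k>0$,
$$\mathbb P(Z_t\ge k)\le(Cn^2e^{-t^2/16})^{\lceil k\rceil}\le e^{-kt^2/20}.$$
Take $k=\varepsilon n2^{-j/2}/t$. We obtain $|I_n|\le C\varepsilon n$ outside an event of probability at most $\sum_j\exp(-\varepsilon n\ell2^{j/2}/20)\le e^{-cs_n}$. ∎

Call $x\in\Pi$ *$t$-exposed* if it lies on the boundary of an open disc of diameter $t$ that contains no point of $\Pi$. The next lemma is the source of the logarithm in the upper bound.

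**Lemma 5.** Let $Y$ count the $t$-exposed points in $Q=[0,t/10]^2$. There are $c,t_0>0$ such that
$$\mathbb P(Y\ge k)\le e^{-ct^2}t^{-ck}\qquad(t\ge t_0,\ k\ge1).$$

*Proof.* An exposed point forces one of boundedly many grid squares of side $t/4$ to be empty. Thus
$$\mathbb P(Y\ge1)\le Ce^{-t^2/16}.\tag{2}$$
This suffices for $k<t$.

For each exposed $x\in Q$ choose an empty disc, with centre $x+(t/2)\nu$ and $|\nu|=1$. Divide the directions $\nu$ into four sectors. By symmetry, consider the points with $\nu_2\ge|\nu_1|$. If $x,y$ are two such points and $d=y-x$, emptiness of the disc at $x$ gives $t\,\nu\cdot d\le|d|^2$. Hence
$$d_2\le\mu_xd_1+\sqrt2\,|d|^2/t,\qquad\text{where }\mu_x=-\nu_1/\nu_2\in[-1,1].$$
Apply this at the lower of the two points and use $|d_i|\le t/10$. This gives $|d_2|\le2|d_1|$. Substituting back, for every ordered pair,
$$d_2\le\mu_xd_1+8d_1^2/t .$$

Now apply the area-preserving map $\Sigma(z)=(z_1,z_2-8z_1^2/t)$. The last inequality says that every $\Sigma(y)$ lies on or below the line through $\Sigma(x)$ of slope $\mu_x-16x_1/t$. So the images are almost surely in convex position. They belong to the Poisson process $\Sigma(\Pi)$ and lie in a fixed square of side $t$.

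By Valtr's theorem [V], $j$ independent uniform points in a square are in convex position with probability
$$\binom{2j-2}{j-1}^2\Big/(j!)^2\le16^j/(j!)^2 .$$
Counting $j$-element subsets, we get
$$\mathbb P(Y\ge4j)\le4\,\frac{(16t^2)^j}{(j!)^3}\le4\Big(\frac{16e^3t^2}{j^3}\Big)^j .$$
For $k\ge t\ge t_0$, the choice $j=\lfloor k/4\rfloor$ gives $\mathbb P(Y\ge k)\le t^{-k/10}$. Take the geometric mean of this bound and (2). ∎

Both endpoints of an edge with $t\le\rho(e)<2t$ are $t$-exposed, and they lie within distance $t$ of $m_e$. Planarity and Lemma 5 give $\mathbb M[\mathbf 1_{t\le\rho<2t}]\le Ce^{-ct^2}$ for $t\ge t_0$. Hence $\mathbb M[1+\rho^2]<\infty$.

*Proof of (b).* Let $t$ range over the numbers $2^{-j}\ell>K/2$ with $j\ge1$. Let $Y_t$ count the $t$-exposed points in $\Lambda_{2n}$. By planarity, the sum in (b) is at most $12\sum_tt^2Y_t$.

Cover $\Lambda_{2n}$ by grid squares of side $t/10$. The count in a square depends only on $\Pi$ within distance $t$ of it, so the counts split into a bounded number of independent families. Lemma 5 gives $\mathbb E\,t^{cY/2}\le1+e^{-ct^2}$ for large $t$. By Hölder's inequality there is an absolute constant $\beta>0$ with
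$$\mathbb E\,t^{\beta Y_t}\le\exp(Cn^2e^{-ct^2}).$$
Put $\varepsilon_t=\varepsilon(1/t+t/\ell)$. If $K$ is large, the term $\varepsilon/t$ absorbs this moment bound in Markov's inequality, and
$$\mathbb P(t^2Y_t\ge\varepsilon_tn^2)\le\exp\Big(-\beta\varepsilon n^2\frac{\log t}{t\ell}\Big)\le\exp\Big(-\beta\varepsilon n^2\frac{\log\ell}{\ell^2}\Big)\le e^{-\beta\varepsilon s_n/3}.$$
There are $O(\log n)$ values of $t$, and $\sum_t\varepsilon_t\le2\varepsilon$. As $\varepsilon$ is arbitrary, this proves (b) and completes Proposition 4. ∎

## 3. A decomposition of stationary fields

A *field* is an antisymmetric function on oriented edges. A product of two fields is a function on unoriented edges, and unmarked sums run over these.

For a vertex function $\chi$ put $\nabla\chi(x,y)=\chi(y)-\chi(x)$. For a face function $g$, let $\nabla^*g(e)$ be its value on the left of $e$ minus its value on the right. Because the plane is simply connected, a field is divergence-free if and only if it has the form $\nabla^*g$. Summation by parts gives
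$$\sum\nabla\chi\,\nabla^*g=0\quad\text{if $\chi$ or $g$ has finite support.}\tag{3}$$
We use the product rule $\nabla(ab)=\bar a\nabla b+\bar b\nabla a$, where a bar is the average over the two endpoints. The same rule holds for $\nabla^*$, with averages over the two sides.

Let $J$ be the rotation by $\pi/2$, and define
$$\xi_i=\nabla(x\cdot\mathbf e_i),\qquad\xi_i^*=\nabla^*(z_F\cdot J\mathbf e_i)\qquad(i=1,2).$$
Then $|\xi_i|\le\rho$ and $|\xi_i^*|\le2\rho$. So these fields lie in the Hilbert space $\mathcal H$ of stationary fields with inner product $\langle\theta,\theta'\rangle=\mathbb M[\theta\theta']$.

A stationary vertex or face function is *local* if it is bounded, depends only on the configuration within a bounded distance, and for some $K$ vanishes at all vertices or faces incident to an edge with $\rho>K$.

**Lemma 6.** We have $\langle\xi_i^*,\xi_j\rangle=\delta_{ij}$. There is $\sigma>0$ such that, for every $\varepsilon>0$ and $i=1,2$,
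$$\xi_i=\sigma\xi_i^*+\nabla\chi_i+\nabla^*g_i+r_i\tag{4}$$
for some local functions $\chi_i,g_i$ and some field $r_i$ with $\|r_i\|_{\mathcal H}\le\varepsilon$.

*Proof.* Let $\mathcal G$ and $\mathcal C$ be the closures in $\mathcal H$ of the fields $\nabla\chi$ and $\nabla^*g$, with $\chi$ and $g$ bounded and stationary. Every bounded stationary function is an almost everywhere limit of uniformly bounded local functions. Since $\mathbb M[1]<\infty$, local functions give the same closures.

By stationary summation by parts, $\theta\perp\mathcal G$ if and only if $\theta$ is almost surely divergence-free. Likewise, $\theta\perp\mathcal C$ if and only if almost surely $\sum\theta\nabla^*k=0$ for all finitely supported $k$. In particular $\mathcal C\perp\mathcal G$, $\xi_i^*\perp\mathcal G$ and $\xi_i\perp\mathcal C$.

*Mean slopes.* By Proposition 4(a) and Borel–Cantelli, the faces meeting $\Lambda_n$ almost surely have diameter $o(n)$. Let $\theta=\nabla^*g\in\mathcal H$, where $g$ need not be stationary. View $g$ as a piecewise constant function on the plane, and put $g^{(n)}(z)=g(nz)/n$.

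The distributional gradient of $g^{(n)}$ spreads the mass $n^{-2}\theta(x,y)J(y-x)$ uniformly over each segment $[x,y]/n$. We have $\mathbb M[|\theta|\rho]<\infty$. By the ergodic theorem, these measures almost surely have locally bounded variation and converge vaguely to the constant vector
$$J\big(\langle\theta,\xi_1\rangle,\langle\theta,\xi_2\rangle\big).\tag{5}$$
For $g(F)=z_F\cdot J\mathbf e_i$ we have $g^{(n)}(z)\to z\cdot J\mathbf e_i$ locally uniformly. Hence $\langle\xi_i^*,\xi_j\rangle=\delta_{ij}$.

*A field $\theta$ orthogonal to $\mathcal G,\mathcal C,\xi_1,\xi_2$ vanishes.* Write $\theta=\nabla^*g$. By (5) and the compact embedding of $BV$ in $L^1$, there are constants $b_n$ with $g^{(n)}-b_n\to0$ in $L^1(\Lambda_2)$.

Let $k$ be $g-nb_n$ truncated to $[-\eta n,\eta n]$. Let $\zeta(F)=\psi(z_F/n)$, where $\psi\ge0$ is Lipschitz, equals $1$ on $\Lambda_2$ and vanishes off $\Lambda_3$. Since $\sum\theta\nabla^*(\zeta k)=0$, for large $n$ we have
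$$\sum\bar\zeta\,\theta\,\nabla^*k=-\sum\bar k\,\theta\,\nabla^*\zeta\le C\eta\sum_{E_{4n}}|\theta|\rho\le C'\eta n^2 .$$
All terms on the left are nonnegative, because truncation is monotone.

Call an edge *$A$-tame* if $|\theta(e)|\le A$ and each incident face has area at least $1/A$ and at most $A$ edges. The faces in $\Lambda_{2n}$ affected by the truncation have total area $o(n^2)$. So all but $o(n^2)$ of the $A$-tame edges in $E_n$ contribute exactly $\theta^2$ on the left. The ergodic theorem gives $\mathbb M[\theta^2\mathbf 1_{A\text{-tame}}]\le C'\eta$. Letting $\eta\to0$ and then $A\to\infty$ gives $\theta=0$.

*Conclusion.* Let $\mathsf P$ be the orthogonal projection onto $\mathcal G^\perp$. The symmetric matrix $\langle\mathsf P\xi_i,\xi_j\rangle$ is invariant under rotation by $\pi/2$, so it equals $\sigma\delta_{ij}$. Moreover $\sigma=\|\mathsf P\xi_1\|^2>0$, because $\langle\mathsf P\xi_1,\xi_1^*\rangle=1$.

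The field $\mathsf P\xi_i-\sigma\xi_i^*$ is orthogonal to $\mathcal G,\xi_1,\xi_2$. So is its projection onto $\mathcal C^\perp$, which therefore vanishes by the previous step. Thus $\xi_i-\sigma\xi_i^*\in\mathcal G\oplus\mathcal C$, which gives (4). ∎

## 4. Proof of Theorem 2

By uniform approximation we may assume that $f$ is smooth. By rescaling we may assume that $\overline U$ and $\operatorname{supp}f$ lie in $\Lambda_{1/4}$.

### Step 1. Reduction to a deterministic sequence

Fix decompositions (4) for $\varepsilon=1,1/2,1/3,\dots$. For integers $K,A\ge1$, let $a_{K,A}(e)$ be the indicator that $\rho(e)<K$ and that the unit cell of $m_e$ contains more than $A$ midpoints of edges with $\rho<K$.

Let $\mathcal A$ be the countable family consisting of $1$, $\rho^2$, the products $\xi_j\xi_i^*$, all the $r_i^2$ and all the $a_{K,A}$. Each $a\in\mathcal A$ satisfies $|a|\le C_a(1+\rho^2)$, and its truncations $a\mathbf 1_{\rho<K}$ are local.

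Suppose the theorem fails for some $\varepsilon_0$. Then the event that its conclusion fails meets any given finite intersection of w.o.p. events, with positive probability, for infinitely many $n$. By Proposition 4 and a diagonal argument, there is a sequence of scales $n\to\infty$, with one deterministic configuration for each, along which the conclusion fails and the following hold.

* **(G1)** $|I_n|=o(n)$, and the finite components meeting $\Lambda_n$ have diameter $o(n)$.
* **(G2)** With $S_n$ the set of short edges in $E_n$,
$$\lim_{K\to\infty}\limsup_n\,n^{-2}\sum_{S_n}\rho^2\mathbf 1_{\rho\ge K}=0 .$$
* **(G3)** For all $a\in\mathcal A$ and $\varphi\in C(\Lambda_1)$,
$$n^{-2}\sum_{e\in S_n}a(e)\varphi(m_e/n)\to\mathbb M[a]\int_{\Lambda_1}\varphi .$$

To obtain (G3), apply Proposition 4(c) to the truncations of $a$ and a countable dense set of $\varphi$, and then remove the truncation using (G2). By (G1), all faces and edges meeting $\Lambda_n$ have diameter $o(n)$.

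We show that the conclusion of the theorem holds along a subsequence, which is a contradiction.

### Step 2. Collapsing the long edges

Define
$$\Psi(z)=(\lambda(z_1),\lambda(z_2)),\qquad\lambda(t)=\int_0^t\mathbf 1_{s\notin I_n}\,ds .$$
The map $\Psi$ is $1$-Lipschitz, and $\sup_z|\Psi(z)-z|=o(n)$. If $e\in E_n$ is long, then $\Psi$ is constant on the union of its closed incident faces. Hence the fields
$$\tilde\xi_i=\nabla(\Psi(x)\cdot\mathbf e_i),\qquad\tilde\xi_i^*=\nabla^*(\Psi(z_F)\cdot J\mathbf e_i)$$
vanish on $E_n\setminus S_n$.

Write $\theta\approx\theta'$ if $\sum_{S_n}(\theta-\theta')^2\to0$. We claim that
$$\tilde\xi_i/n\approx\xi_i/n,\qquad\tilde\xi_i^*/n\approx\xi_i^*/n.\tag{6}$$
All four fields are bounded by $2\rho$, so by (G2) it suffices to treat edges with $\rho<K$. On such an edge the fields agree unless a coordinate of $m_e$ is within distance $K$ of $I_n$. The set $I_n$ has measure $o(n)$ and is a union of intervals of length at least $\ell$. So the exceptional midpoints occupy $o(n^2)$ unit cells. By (G3), their number is at most
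$$A\cdot o(n^2)+(4\mathbb M[a_{K,A}]+o(1))n^2 .$$
Since $\mathbb M[a_{K,A}]\to0$ as $A\to\infty$, this proves (6).

For smooth $\varphi$ supported in $\Lambda_{1/2}$, put $\varphi_n(z)=\varphi(\Psi(z)/n)$. We regard it as a vertex function and, through $z_F$, as a face function. For large $n$, both $\nabla\varphi_n$ and $\nabla^*\varphi_n$ are supported on $S_n$. Taylor's formula, (6) and (G3) give
$$\nabla\varphi_n\approx n^{-1}\sum_i\partial_i\varphi(m_e/n)\,\xi_i\tag{7}$$
and
$$\limsup_n\sum\big(|\nabla\varphi_n|^2+|\nabla^*\varphi_n|^2\big)\le5\,\mathbb M[\rho^2]\int|\operatorname{grad}\varphi|^2.\tag{8}$$

### Step 3. Equicontinuity

Let $v_n$ be the function on $V_\infty$ that is discrete harmonic in $n\Omega$ and equals $f_n=f(\Psi(\cdot)/n)$ elsewhere. The maximum principle gives $\sup|v_n-u_n|\to0$. Set $\nabla v_n=0$ on finite components. The Dirichlet principle and (8) give
$$\sum|\nabla v_n|^2\le C.\tag{9}$$

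Fix $z\in\overline U$, $\eta>0$ and $b\in(0,1/8)$. Points have zero capacity in the plane. So there are $a>0$ and a smooth $\psi:\mathbb R^2\to[0,1]$, supported in $B(z,b)$ and equal to $1$ on $B(z,2a)$, with $\int|\operatorname{grad}\psi|^2\le\eta^2$.

For $t\in(0,1)$, let $\Gamma_t$ be the set of edges separating $\{F:\psi_n(F)>t\}$ from the other faces. For large $n$, it is a finite subgraph with even degrees, contained in $B(nz,2bn)\setminus B(nz,an)$. A generic curve from $B(nz,an)$ to infinity crosses it an odd number of times. Decomposing $\Gamma_t$ into simple cycles, we find one that surrounds $B(nz,an)$. By (G1) this cycle lies in $V_\infty$. Since $b$ is arbitrary and $\overline U$ is compact, this already shows that
$$\sup_{z\in\overline U}\operatorname{dist}(z,V_\infty/n)\to0 .$$

By Cauchy–Schwarz, (8) and (9),
$$\int_0^1\sum_{\Gamma_t}|\nabla v_n|\,dt=\sum|\nabla v_n|\,|\nabla^*\psi_n|\le C\eta$$
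for large $n$. So on one of these cycles, call it $\gamma$, the oscillation of $v_n$ is at most $C\eta$. By planarity, a walk started inside $\gamma$ must hit $\gamma$ before passing outside it.

* If $z\in U$, take $b$ so small that $B(z,2b)\subset U$. By the maximum principle, $v_n$ oscillates by at most $C\eta$ on $V_\infty\cap B(nz,an)$.
* If $z\in\partial U$, take $b\le\eta$ so small that an exterior cone at $z$ has length more than $4b$. The cycle $\gamma/n$ crosses the axis of this cone and has edges of length $o(1)$. So $\gamma$ has a vertex outside $n\overline U$. Thus $|v_n-f(z)|\le C\eta$ on $\gamma$. The same bound holds at the vertices inside $\gamma$ that are not in $n\Omega$. By the maximum principle it holds on $V_\infty\cap B(nz,an)$.

The Arzelà–Ascoli argument now gives a subsequence and a continuous function $v$, equal to $f$ off $U$, with $\sup_{V_\infty}|v_n(x)-v(x/n)|\to0$.

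On each finite component, define $v_n$ to be the constant $v(x/n)$ for one of its vertices $x$. Then $v_n$ is harmonic at every vertex in $nU$, and (9) still holds. By (G1), $v_n-v(\cdot/n)\to0$ uniformly on the vertices in $\Lambda_n$.

### Step 4. The limit is harmonic

For $\varphi\in C_c^\infty(U)$ and a field $\theta$, put
$$L_n(\varphi,\theta)=n^{-1}\sum_{e\in S_n}\varphi(m_e/n)\,\theta(e)\,\nabla v_n(e).$$
By (9), replacing the factor multiplying $\nabla v_n$ by an $\approx$-equivalent one changes this sum by $o(1)$. Also $\bar\varphi_n(e)=\varphi(m_e/n)+o(1)$ uniformly on $S_n$. We evaluate $L_n$ on each term of (4).

*Local terms.* If $\chi$ is local, then $\nabla\chi$ vanishes on long edges for large $n$, and $n^{-1}\bar\chi\nabla\varphi_n\approx0$. Harmonicity of $v_n$ gives
$$0=n^{-1}\sum\nabla v_n\,\nabla(\varphi_n\chi)=L_n(\varphi,\nabla\chi)+o(1).$$
In the same way, (3) gives for local $g$
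$$0=n^{-1}\sum\nabla v_n\,\nabla^*(\varphi_ng)=L_n(\varphi,\nabla^*g)+o(1).$$

*Main term.* By (3), (6) and (7),
$$0=n^{-1}\sum\nabla(\varphi_nv_n)\,\tilde\xi_i^*=L_n(\varphi,\xi_i^*)+n^{-2}\sum_{S_n}\sum_j(v\,\partial_j\varphi)(m_e/n)\,\xi_j\xi_i^*+o(1).$$
So (G3) and Lemma 6 give $L_n(\varphi,\xi_i^*)\to-\int v\,\partial_i\varphi$.

*Remainder.* Cauchy–Schwarz, (9) and (G3) give
$$\limsup_n|L_n(\varphi,r_i)|\le C\|\varphi\|_\infty\|r_i\|_{\mathcal H}.$$

Now let $\Phi\in C_c^\infty(U)$. By harmonicity and (7),
$$0=\sum\nabla v_n\nabla\Phi_n=\sum_iL_n(\partial_i\Phi,\xi_i)+o(1).$$
Inserting (4) gives $\sigma|\int v\,\Delta\Phi|\le C_\Phi\,\varepsilon$ for arbitrarily small $\varepsilon$. By Weyl's lemma, $v$ is harmonic in $U$, so $v=u$. This is the required contradiction. ∎

*Proof of the upper bounds in Theorem 1.* Take $\Omega=R_1\setminus B_1^+$ and let $U$ be its interior. Choose $f$ equal to $1$ on $B_1^+$ and supported in the interior of $R_1$. Then $u_n=h_n$, and $u$ is the Brownian crossing probability. Theorem 2 and the continuity of $u$ show that $|q_n-q_*|\le\varepsilon$ w.o.p., for every $\varepsilon>0$. ∎

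## 5. The lower bound for the Delaunay triangulation

Fix $q\in(0,1)$ and put $\delta=\sqrt q\,\ell^2/(2n)$. For large $n$ we have $1/n\le\delta\le1$. Let $x_0=(-2n,0)$, and consider the stretched triangular lattice
$$\mathcal L=x_0+\mathbb Z(\delta,0)+\mathbb Z(\delta/2,\ell),$$
with steps $(\pm\delta,0)$ and $(\pm\delta/2,\pm\ell)$.

**Its triangles remain Delaunay under small perturbations.** After a translation and possibly a point reflection, a lattice triangle has vertices $(\pm\delta/2,0)$ and $(0,\ell)$. Its circumradius is at most $\ell$. The power of a lattice point $(y,j\ell)$ with respect to the circumcircle is
$$y^2+(j-1)(j\ell^2+\delta^2/4).$$
Checking $j=0$, $j=1$ and $j\notin\{0,1\}$ shows that this is at least $\delta^2$ for every lattice point other than the three vertices. So those points lie outside the circle, at distance at least $\delta^2/(3\ell)\ge n^{-3}$ from it.

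The circumcentre $w$ of a triangle $y_0y_1y_2$ solves
$$2(y_i-y_0)\cdot w=|y_i|^2-|y_0|^2\qquad(i=1,2).$$
For our triangle the inverse matrix has norm $O(n)$. Moving the vertices by at most $n^{-10}$ therefore changes the centre and radius by $O(n^{-8})$. Hence the circumdisc stays empty when every lattice point is moved by at most $n^{-10}$.

**The event.** Let $W=x_0+\Lambda_{5\ell,2n}$. Require that $\Pi$ has exactly one point in each disc $B(y,n^{-10})$ with $y\in\mathcal L\cap W$, and no other point in $W$. The number of discs is $N\le Cn/\delta$, so this event has probability at least
$$e^{-40n\ell-1}(\pi n^{-20})^N\ge\exp(-Cq^{-1/2}s_n).$$

Let $W'=x_0+\Lambda_{2\ell,3n/2}$. On this event, every lattice triangle with a vertex in $W'$ gives a Delaunay triangle of $\Pi$, because its perturbed circumdisc lies in $W$. So the point corresponding to any $y\in\mathcal L\cap W'$ has exactly its six lattice neighbours. The walk from the point corresponding to $x_0$ therefore follows simple random walk on $\mathcal L$ until the latter leaves $W'$.

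**The walk leaves through the top or bottom.** Let $(Z^1,Z^2)$ be the displacement of the lattice walk, and let $T$ be the first time that $|Z^2|>n+1$. The steps of $Z^2$ have variance $2\ell^2/3$, so optional stopping gives
$$ET\le\tfrac32(n+1+\ell)^2/\ell^2\le2n^2/\ell^2 .$$
The martingale $Z^1$ has steps bounded by $\delta$. By Doob's inequality,
$$P\Big(\max_{t\le T}|Z^1_t|\ge\ell\Big)\le\frac{\delta^2\,ET}{\ell^2}\le\frac q2 .$$
Outside this event the walk leaves $R_n$ without visiting $B_n^+$. Thus $q_n\le q/2$, which proves the lower bound of Theorem 1 in (D). ∎

## 6. The exact rate for percolation

We prove Theorem 3, which contains the lower bound of Theorem 1 in (P). We use two standard facts [G, Theorems 6.10, 6.14 and 6.44]. First, $\tau$ is positive, finite and continuous on $(1/2,1)$. Second, a given dual vertex is joined by a dual-open path to sup-norm distance $k$ with probability at most $Cke^{-\tau(p)k}$.

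### Lower bound

Fix $\varepsilon>0$. Choose $k$ and $M$ so that a dual vertex $w$ is joined to $w+(0,k)$ by a dual-open path within $w+\Lambda_M$ with probability at least $e^{-(\tau+\varepsilon)k}$.

Put $x=(-2n,\lfloor n/2\rfloor)\in B_n^-$ and $w_\pm=x+\big(\pm(\lceil2\sqrt n\rceil+\frac12),-\frac12\big)$. Require that the dual segment from $w_-$ to $w_+$ is open. From each of $w_\pm$, require also $\lceil(n/2+2)/k\rceil$ successive upward connections of the above kind. By the FKG inequality, all this has probability at least $e^{-(\tau+\varepsilon)n-O(\sqrt n)}$. The resulting U-shaped dual path separates $x$ from $B_n^+$ within $R_n$.

For large $n$, these requirements involve no edge of the wedge $x+\{(a,b):b\ge0,\ |a|\le\sqrt b\}$. This wedge has critical probability $1/2$ [G, §11.5]. So, independently, $x$ is joined to infinity within it with a fixed positive probability. When both events occur, $x\in V_\infty$ and $q_n=0$. As $\varepsilon$ is arbitrary, the lower bound follows.

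### Upper bound

Fix $\varepsilon\in(0,1/4)$ and $q\in(0,1/2)$. Put $m=\lceil\varepsilon n\rceil$ and $R'=\Lambda_{3n-m,n-m}$. The function $v=h_n+q$ on $V_\infty$ is positive, and it is superharmonic at the vertices in $R_n$.

Let $\zeta$ be a $(1/m)$-Lipschitz function equal to $1$ on $R'$ and to $0$ off $R_n$. On each edge $xy$,
$$\nabla v\,\nabla(\zeta^2/v)=(\nabla\zeta)^2-v(x)v(y)\big(\nabla(\zeta/v)\big)^2 .$$
By superharmonicity, the left side has a nonnegative sum over the edges of the infinite cluster. Since $\log^2(a/b)\le(a-b)^2/(ab)$, it follows that $\sum_{e\subset R'}|\nabla\log v|^2\le C/\varepsilon^2$. By Cauchy–Schwarz,
$$\sum_{e\subset R'}|\nabla\log v|\le Cn/\varepsilon.\tag{10}$$

Suppose $h_n(x)<q$ for some $x\in V_\infty\cap B_n^-$. By the minimum principle, there is an open path from $x$ that leaves $R_n$ and on which $h_n<q$. Let $\gamma$ be its initial segment, up to its first visit to $\partial R'$.

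Every open path in $R'$ from $\gamma$ to $B_n^+$ contributes at least $\log\frac1{2q}$ to (10). By Menger's theorem, we can disconnect $\gamma$ from $B_n^+$ within $R'$ by closing at most
$$r=\frac{Cn}{\varepsilon\log\frac1{2q}}$$
edges.

After they are closed, there is a minimal cut of the grid $R'$ that consists of closed edges and separates the connected sets $\gamma$ and $B_n^+\cap\mathbb Z^2$. By planar duality, it corresponds to a dual-open path with both ends outside $R'$, or to a dual-open circuit in $R'$. In the second case the circuit surrounds $B_n^+\cap\mathbb Z^2$, because $\gamma$ touches $\partial R'$.

In both cases the cut crosses a lattice path from $x$ to $B_n^+$ inside $\Lambda_{5n/2,n/2}$. Following the cut in both directions from this crossing shows that the following decreasing event $\mathcal D$ occurs: some dual vertex in $R_n$ has two edge-disjoint dual-open paths to sup-norm distance $k=\lfloor n/2\rfloor-m$.

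Let $p'\in(1/2,p)$. Closing each open edge independently with probability $1-p'/p$ turns $\mathbb P_p$ into $\mathbb P_{p'}$. Together with the BK inequality, this gives
$$(1-p'/p)^r\,\mathbb P_p(q_n<q)\le\mathbb P_{p'}(\mathcal D)\le Cn^4e^{-2\tau(p')k}.$$
Therefore
$$\limsup_n\frac1n\log\mathbb P_p(q_n<q)\le-(1-2\varepsilon)\tau(p')+\frac{C\log\frac p{p-p'}}{\varepsilon\log\frac1{2q}}.$$
Choose $\varepsilon$ small, then $p'$ close to $p$, and finally $q$ small. This proves Theorem 3 and completes the proof of Theorem 1. ∎

## References

[ACCFR] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich, L. Russo, On a sharp transition from area law to perimeter law in a system of random surfaces, *Comm. Math. Phys.* 92 (1983).

[AD] S. Armstrong, P. Dario, Elliptic regularity and quantitative homogenization on percolation clusters, *Comm. Pure Appl. Math.* 71 (2018); arXiv:1609.09431.

[B] M. T. Barlow, Random walks on supercritical percolation clusters, *Ann. Probab.* 32 (2004).

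[BB] N. Berger, M. Biskup, Quenched invariance principle for simple random walk on percolation clusters, *Probab. Theory Related Fields* 137 (2007).

[DG] P. Dario, C. Gu, Quantitative homogenization of the parabolic and elliptic Green's functions on percolation clusters, arXiv:1909.10439.

[G] G. Grimmett, *Percolation*, 2nd ed., Springer, 1999.

[GJN] O. Gurel-Gurevich, D. C. Jerison, A. Nachmias, The Dirichlet problem for orthodiagonal maps, arXiv:1906.01613.

[GMS] E. Gwynne, J. Miller, S. Sheffield, An invariance principle for ergodic scale-free random environments, arXiv:1807.07515.

[JKO] V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.

[M] J. Moser, On Harnack's theorem for elliptic differential equations, *Comm. Pure Appl. Math.* 14 (1961).

[MP] P. Mathieu, A. Piatnitski, Quenched invariance principles for random walks on percolation clusters, *Proc. R. Soc. A* 463 (2007).

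[R] A. Rousselle, Quenched invariance principle for random walks on Delaunay triangulations, *Electron. J. Probab.* 20 (2015).

[RY] G. Ray, T. Yu, Quantitative Russo–Seymour–Welsh for random walk on random graphs and decorrelation of UST, arXiv:2106.10323.

[V] P. Valtr, Probability that $n$ random points are in convex position, *Discrete Comput. Geom.* 13 (1995).
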